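\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Integrability of rational differential operators]{A short proof of Carpentier's integrability criterion for rational differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=AB^{-1}$ be a rational differential operator. Carpentier's criterion says that an infinite-dimensional Lenard--Magri sequence, starting at a function for which $L$ is a recursion operator, commutes exactly when $L$ is integrable. We give a short proof, which uses neither the powers of $L$ nor least common multiples of operators. Sufficiency comes from the skewsymmetry of one bracket, and necessity from a B\'ezout identity. The proof also shows that, when such a sequence exists, $L$ is integrable as soon as it is hereditary. The same B\'ezout identity shortens the proof of Carpentier's existence theorem for weakly non-local operators.
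\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\V$ be an \emph{algebra of differential functions} [BDSK09]. Thus $\V$ is a commutative algebra containing $\mathbb C[u,u',u'',\dots]$, with commuting derivations $\frac{\partial}{\partial x}$ and $\frac{\partial}{\partial u^{(n)}}$ extending the usual ones, and each element is killed by almost all the $\frac{\partial}{\partial u^{(n)}}$. The total derivative is $\partial=\frac{\partial}{\partial x}+\sum_n u^{(n+1)}\frac{\partial}{\partial u^{(n)}}$. We take $\V$ to be a domain, with field of fractions $\K$ and field of constants $\CC=\Ker_{\K}\partial\subset\V$. For $F,G\in\K$ put
\[
X_F=\sum_{n\ge0}F^{(n)}\frac{\partial}{\partial u^{(n)}},\qquad
D_F=\sum_{n\ge0}\frac{\partial F}{\partial u^{(n)}}\partial^n,\qquad
\{F,G\}=X_F(G)-X_G(F).
\]
The derivation $X_F$ commutes with $\partial$ and acts on operators coefficientwise, and $D_F(G)=X_G(F)$. We say that $F$ and $G$ \emph{commute} if $\{F,G\}=0$. The \emph{differential order} of $F$ is $d(F)=\deg D_F$.

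A \emph{rational operator} is a quotient $L=AB^{-1}$ of differential operators $A,B\in\K[\partial]$, $B\neq0$, taken in the skewfield $\K((\partial^{-1}))$. The decomposition $(A,B)$ is \emph{minimal} if $\deg B$ is as small as possible. One calls $L$ \emph{recursion} for $P\in\K$ if its Lie derivative $\Lie_P(L)=X_P(L)-[D_P,L]$ is zero, and \emph{hereditary} if
\begin{equation}\label{her}
\Lie_{A(F)}(L)=L\,\Lie_{B(F)}(L)
\end{equation}
for every $F$. Following Carpentier [Car17, Definition 3.5], the pair $(A,B)$ is \emph{integrable} if there are skewsymmetric bidifferential operators $M,N$ over $\K$ such that, for all $\lambda\in\CC$ and all $F,G$, the operator $S=A+\lambda B$ satisfies
\begin{equation}\label{int}
X_{S(F)}(S)(G)-X_{S(G)}(S)(F)=S\big((M+\lambda N)(F,G)\big).
\end{equation}
A rational operator is \emph{integrable} if at least one of its decompositions is an integrable pair. It makes no difference whether $F,G$ range over $\V$ or over $\K$ in these definitions (Lemma \ref{large}).

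The main theorem of [Car17] links integrability with commutativity. We prove it in the following form.

\begin{theorem}\label{main}
Let $L=AB^{-1}$, and let $(H_n)_{n\ge0}$ be a sequence in $\K$ with
\begin{equation}\label{LM}
B(H_{n+1})=A(H_n)\qquad(n\ge0).
\end{equation}
Put $G_n=B(H_n)$, and suppose that $L$ is recursion for $G_0$.
\begin{enumerate}
\item[(a)] If the pair $(A,B)$ is integrable, then the $G_n$ pairwise commute.
\item[(b)] If the $H_n$ span an infinite-dimensional space over $\CC$, the following are equivalent:
\begin{enumerate}
\item[(1)] the $G_n$ pairwise commute;
\item[(2)] $L$ is recursion for every $G_n$;
\item[(3)] the minimal decompositions of $L$ are integrable pairs;
\item[(4)] $L$ is integrable;
\item[(5)] $L$ is hereditary.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (a) and the implication $(1)\Rightarrow(3)$ are the two directions of [Car17, Theorem 0.1], and $(1)\Leftrightarrow(4)$ is the form announced in the abstract of that paper. (We use the numbering of the arXiv version.) The printed theorem does not mention minimality, although Proposition 3.14, from which its ``only if'' part is deduced, assumes it. The assumption is needed: Example \ref{counter} gives a commuting sequence for a non-minimal pair that is not integrable. Condition (5) is an addition. Without a sequence as in (b) it does not imply (4), by [Car17, Example 3.11].

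For a hereditary operator that is an actual linear map, the commutativity of the iterates is classical [Fuc79, Dor93]. A rational operator is only partly defined, and its values are ambiguous modulo $A(\Ker B)$. Carpentier deals with this by proving $\{G_n,G_{n+1}\}=0$ and applying that result to every power $L^k$. He therefore has to show that $L^k$ is integrable, which takes towers of least common multiples and an induction over the powers of two [Car17, Propositions 3.12 and 3.13]. He also needs [CDSK15, Theorem 4.12] to pass to a minimal decomposition of $L^k$. We replace these steps by the identity
\begin{equation}\label{key}
\{G_n,G_{m+1}\}=A\big([H_n,H_m]_B\big),
\end{equation}
where $[\cdot,\cdot]_B$ is a skewsymmetric bracket. It shows that $\{G_n,G_m\}$ depends only on $n+m$, and hence vanishes. This last step is the familiar Lenard--Magri argument for conserved functionals [Mag78]. The bracket is also known, from the study of operators whose image is a Lie subalgebra [ZS01, KvdL09, CMW20].

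For necessity we keep the idea of [Car17, Propositions 2.18 and 3.14], also used for difference operators in [CMW19, Theorem 5], which is to test operator identities on the $H_n$. A B\'ezout identity takes the place of the common multiples and Euclidean divisions used there. The proof of Theorem \ref{main} occupies Sections 1--3. Its only outside ingredients are the Wronskian criterion and the fact that left ideals of $\K[\partial]$ are principal.

In Sections 4 and 5 we treat the existence of Lenard--Magri sequences [Car17, Theorems 0.4 and 5.3]. Let $\frac{\delta F}{\delta u}=D_F^*(1)$ be the variational derivative, where $*$ denotes the formal adjoint. In [Car17] the algebra $\V$ is assumed to be normal. We need only the following consequence of normality (see [BDSK09, Proposition 1.5]), which we take as the hypothesis:
\begin{equation}\label{exact}
\Ker_{\V}\frac{\delta}{\delta u}=\partial\V .
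\end{equation}
Let $\sigma$ be an involution of the $\CC$-algebra $\V$ with $\sigma\partial\sigma=-\partial$ and $\sigma\frac{\partial}{\partial u^{(n)}}\sigma=(-1)^n\frac{\partial}{\partial u^{(n)}}$. Its eigenspaces $\V_{\bar0}$ and $\V_{\bar1}$ consist of the \emph{even} and the \emph{odd} functions. Write $(\V[\partial])_{\bar0}$ for the differential operators commuting with $\sigma$.

\begin{theorem}\label{exist}
Assume \eqref{exact}. Let $L\in(\V[\partial])_{\bar0}+\V_{\bar1}\partial^{-1}\V_{\bar0}$ be integrable, with minimal decomposition $(A,B)$. Every $F_0\in\Ker_{\K}B$ is the first term of a sequence $(F_n)_{n\ge0}$ in $\K$ such that
\begin{enumerate}
\item[(1)] $B(F_{n+1})=A(F_n)$ for all $n\ge 0$;
\item[(2)] the functions $B(F_n)$ lie in $\V_{\bar1}$ and pairwise commute.
\end{enumerate}
If $\Ker_{\K}B\subset\V$, the $F_n$ can be chosen in $\V$. If $\deg L>0$ and some $d(B(F_n))$ exceeds the differential orders of all coefficients of $A$ and $B$, then $d(B(F_n))\to\infty$.
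\end{theorem}

The normalization $\Ker_{\K}B\subset\V$ is implicit in [Car17], where an arbitrary $F_0\in\Ker B$ starts a sequence in $\V$. It can always be arranged by multiplying $A$ and $B$ on the right by a function. The parity argument in our proof is Carpentier's. What we shorten is the theory of full-kernel operators that precedes it, since the B\'ezout identity gives $B^{-1}$ directly. Other conditions for the locality of such sequences are given in [Ser05]. The results of [Car17] on the powers $L^k$ are neither used nor reproved here.

\section{Preliminaries}

\subsection{Differential operators}
We write $TF$ for a product of operators and $T(F)$ for the value of $T$ at $F$. Two standard facts will be used. First, elements of $\K$ that are linearly independent over $\CC$ have a non-zero Wronskian, so a non-zero differential operator has a finite-dimensional kernel. Second, $\K[\partial]$ is a domain with Euclidean division, so its left ideals are principal. The next lemma is also standard (cf.\ [CDSK12]).

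\begin{lemma}\label{bezout}
Let $(A,B)$ be a minimal decomposition of $L$. There are $U,W\in\K[\partial]$ with
\begin{equation}\label{bez}
UA+WB=1.
\end{equation}
If $\Phi\in\K((\partial^{-1}))$ and both $A\Phi$ and $B\Phi$ are differential operators, then so is $\Phi$. Every decomposition of $L$ has the form $(AE,BE)$ with $0\ne E\in\K[\partial]$.
\end{lemma}

\begin{proof}
A generator of $\K[\partial]A+\K[\partial]B$ is a common right factor of $A$ and $B$, so it has degree $0$ by minimality. This gives \eqref{bez}, and then $\Phi=U(A\Phi)+W(B\Phi)$. For another decomposition $(A_1,B_1)$, apply this to $\Phi=B^{-1}B_1$.
\end{proof}

\subsection{Bidifferential operators}

\begin{definition}
A subset of $\K$ is \emph{large} if its span over $\CC$ is infinite-dimensional. A \emph{linear family} is a map $\Phi:\K\to\K((\partial^{-1}))$ of the form
\[
\Phi_F=\sum_{k\le k_0}\varphi_k(F)\,\partial^k,\qquad \varphi_k\in\K[\partial].
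\]
It is a \emph{bidifferential operator} if $\varphi_k=0$ for $k<0$. In that case we put $\Phi(F,G)=\Phi_F(G)$.
\end{definition}

The set $\V$ is large, and a non-zero differential operator maps large sets to large sets. Linear families are closed under sums, and under left and right multiplication by a fixed pseudodifferential operator.

\begin{lemma}\label{large}
Two differential operators, or two linear families, that agree on a large set are equal. A linear family whose values on a large set lie in $\K[\partial]$ is a bidifferential operator.
\end{lemma}

\begin{proof}
A differential operator with a large kernel is zero. For families, apply this to the coefficients $\varphi_k$.
\end{proof}

\subsection{Frechet derivatives}
For $P\in\K$ and $T\in\K[\partial]$, define the differential operator
\[
\nabla_PT=X_P(T)-D_PT .
\]
By the Leibniz rule,
\begin{equation}\label{leib}
\{P,T(G)\}=(\nabla_PT)(G)+T(X_P(G)).
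\end{equation}
For $S,T\in\K[\partial]$, define the bidifferential operator
\[
\Theta^{S,T}(F,G)=X_{S(F)}(T)(G)-X_{T(G)}(S)(F).
\]
It satisfies $\Theta^{S,T}(F,G)=-\Theta^{T,S}(G,F)$. Since $D_{S(F)}(Q)=X_Q(S)(F)+SD_F(Q)$ for all $Q$, taking $Q=T(G)$ gives
\begin{equation}\label{theta}
\Theta^{S,T}_F=\nabla_{S(F)}T+SD_FT .
\end{equation}

\section{Hereditary Operators}

Let $L=AB^{-1}$. Applying $X_P$ to $LB=A$, we find
\begin{equation}\label{lie}
\Lie_P(L)B=\nabla_PA-L\,\nabla_PB .
\end{equation}
Use this for $P=A(F)$ and for $P=B(F)$, and substitute \eqref{theta}. The terms containing $D_F$ cancel, because $AD_FA-L(AD_FB+BD_FA)+L^2BD_FB=0$. What remains is (cf.\ [Car17, (3.74)])
\begin{equation}\label{torsion}
\big(\Lie_{A(F)}(L)-L\,\Lie_{B(F)}(L)\big)B
=\Theta^{A,A}_F-L\big(\Theta^{A,B}_F+\Theta^{B,A}_F\big)+L^2\,\Theta^{B,B}_F .
\end{equation}

\begin{lemma}\label{herlarge}
If \eqref{her} holds for one decomposition of $L$ and all $F$ in a large set, then it holds for every decomposition and all $F\in\K$.
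\end{lemma}

\begin{proof}
The right-hand side of \eqref{torsion} is a linear family. So, for any given decomposition, \eqref{her} extends from a large set to $\K$ by Lemma \ref{large}. Passing from a minimal pair $(A,B)$ to $(AE,BE)$ only replaces $F$ by $E(F)$ in \eqref{her}, and $E(\K)$ is large.
\end{proof}

\begin{proposition}\label{rec}
Let $(A,B)$ be minimal, and let the $H_n$ form a large set and satisfy \eqref{LM}. If $P$ commutes with every $B(H_n)$, then $L$ is recursion for $P$.
\end{proposition}

\begin{proof}
The function $P$ commutes with both $A(H_n)$ and $B(H_n)$. With $Y_n=-X_P(H_n)$, formula \eqref{leib} gives
\[
(\nabla_PA)(H_n)=A(Y_n),\qquad(\nabla_PB)(H_n)=B(Y_n).
\]
By \eqref{bez}, the differential operator $R=U\,\nabla_PA+W\,\nabla_PB$ sends $H_n$ to $Y_n$ for every $n$. Hence $\nabla_PA=AR$ and $\nabla_PB=BR$ by Lemma \ref{large}, and \eqref{lie} gives $\Lie_P(L)=0$.
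\end{proof}

\section{Integrable Operators}

Comparing powers of $\lambda$ turns \eqref{int} into the three equations
\begin{equation}\label{three}
\Theta^{A,A}=AM,\qquad \Theta^{A,B}+\Theta^{B,A}=AN+BM,\qquad \Theta^{B,B}=BN .
\end{equation}
By \eqref{theta}, the last of them says that
\begin{equation}\label{nablaB}
\nabla_{B(F)}B=B(N_F-D_FB).
\end{equation}

\begin{lemma}\label{inther}
An integrable rational operator is hereditary. Conversely, let $L$ be hereditary, with minimal decomposition $(A,B)$. If $B^{-1}\nabla_{B(F)}B\in\K[\partial]$ for all $F$ in a large set, then the pair $(A,B)$ is integrable.
\end{lemma}

\begin{proof}
If the last two equations of \eqref{three} hold, the right-hand side of \eqref{torsion} equals
\[
\Theta^{A,A}_F-L(AN_F+BM_F)+L^2BN_F=\Theta^{A,A}_F-AM_F .
\]
The first equation of \eqref{three} is then equivalent to \eqref{her}. This proves the first claim.

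For the converse, define linear families $N$ and $M$ by those last two equations:
\[
N=B^{-1}\Theta^{B,B},\qquad M=B^{-1}\big(\Theta^{A,B}+\Theta^{B,A}-AN\big).
\]
Since $L$ is hereditary, the first equation holds too. By \eqref{nablaB} and Lemma \ref{large}, $N$ is bidifferential. Now \eqref{three} shows that $AM_F$ and $BM_F$ are differential operators, so $M$ is bidifferential by Lemmas \ref{bezout} and \ref{large}. Finally, $BN=\Theta^{B,B}$ is skewsymmetric. So the product of $B$ with the differential operator $G\mapsto N(F,G)+N(G,F)$ is zero, and $N$ is skewsymmetric. Then $BM$ is skewsymmetric, and hence so is $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{inther}, $L$ is hereditary. It is therefore recursion for every $G_n$, by \eqref{her} and induction. From \eqref{lie} and \eqref{nablaB} we get
\[
\nabla_{G_n}A=L\,\nabla_{G_n}B=A(N_{H_n}-D_{H_n}B).
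\]
Insert this in \eqref{leib}, with $P=G_n$, $T=A$ and $G=H_m$. The result is
\[
\{G_n,G_{m+1}\}=A\big(N(H_n,H_m)-X_{G_m}(H_n)+X_{G_n}(H_m)\big).
\]
This is \eqref{key}, with $[F,G]_B=N(F,G)+X_{B(F)}(G)-X_{B(G)}(F)$. The right-hand side changes sign when $n$ and $m$ are exchanged, so
\[
\{G_n,G_{m+1}\}=-\{G_m,G_{n+1}\}=\{G_{n+1},G_m\}\qquad(n,m\ge0).
\]
Thus $\{G_n,G_m\}$ depends only on $n+m$. In particular it equals $\{G_m,G_n\}$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $(A_0,B_0)$ be any minimal decomposition of $L$, and write $(A,B)=(A_0E,B_0E)$. Replacing $A$, $B$, $H_n$ by $A_0$, $B_0$, $E(H_n)$ preserves the hypotheses and changes neither $L$ nor the $G_n$. So we may assume $(A,B)=(A_0,B_0)$.

The implication $(1)\Rightarrow(2)$ is Proposition \ref{rec}.

Assume (2). Both sides of \eqref{her} vanish at $F=H_n$, so $L$ is hereditary by Lemma \ref{herlarge}. The operator $\Phi=B^{-1}\nabla_{G_n}B$ satisfies $B\Phi=\nabla_{G_n}B$ and, by \eqref{lie}, $A\Phi=\nabla_{G_n}A$. Hence $\Phi\in\K[\partial]$ by Lemma \ref{bezout}, and Lemma \ref{inther} gives (3).

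Next, $(3)\Rightarrow(1)$ is part (a). Finally, $(3)\Rightarrow(4)$ holds by definition, $(4)\Rightarrow(5)$ by Lemmas \ref{inther} and \ref{herlarge}, and $(5)\Rightarrow(2)$ by \eqref{her} and induction.
\end{proof}

\section{Weakly non-local Operators}

In this section $L$ is \emph{weakly non-local}, that is,
\begin{equation}\label{wnl}
L=E+\sum_{i=1}^rp_i\partial^{-1}q_i,\qquad E\in\K[\partial],\quad p_i,q_i\in\K .
\end{equation}
We take the $p_i$ to be linearly independent over $\CC$, and likewise the $q_i$. For $T\in\K[\partial]$ and $a\in\K$, the Leibniz rule gives
\begin{equation}\label{div}
Ta\in T(a)+\K[\partial]\,\partial,\qquad aT\in T^*(a)+\partial\,\K[\partial].
\end{equation}
Moreover,
\begin{equation}\label{tensor}
\sum_ia_i\partial^{-1}b_i\in\K[\partial]\quad\Longrightarrow\quad\sum_ia_i\otimes b_i=0\ \text{ in }\K\otimes_{\CC}\K .
\end{equation}
Indeed, we may assume that the $b_i$ are linearly independent. The coefficient of $\partial^{-k-1}$ gives $\sum_ia_ib_i^{(k)}=0$ for each $k\ge0$. Since the Wronskian of the $b_i$ is non-zero, every $a_i$ is zero.

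\begin{lemma}\label{inverse}
Let $(A,B)$ be a decomposition of the operator \eqref{wnl}.
\begin{enumerate}
\item[(a)] We have $B^*(q_i)=0$ and $q_iB=\partial J_i$ with $J_i\in\K[\partial]$. Moreover $A=EB+\sum_ip_iJ_i$.
\item[(b)] If $(A,B)$ is minimal, then $B^{-1}=T+\sum_ic_i\partial^{-1}q_i$ with $T\in\K[\partial]$ and $c_i\in\Ker_{\K}B$. If $P,v_1,\dots,v_r\in\K$ satisfy $v_i'=q_iP$, then $B\big(T(P)+\sum_ic_iv_i\big)=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{div}, the differential operator $A=LB$ is congruent to $\sum_ip_i\partial^{-1}B^*(q_i)$ modulo $\K[\partial]$. So $B^*(q_i)=0$ by \eqref{tensor}. Now \eqref{div} gives the $J_i$, and $A=LB$ gives the last formula.

(b) By \eqref{bez} we have $B^{-1}=UL+W$. By \eqref{div}, this has the stated form with $c_i=U(p_i)$. Write $Bc_i=B(c_i)+S_i\partial$ with $S_i\in\K[\partial]$. Then
\[
1=BB^{-1}=BT+\sum_iS_iq_i+\sum_iB(c_i)\partial^{-1}q_i .
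\]
By \eqref{tensor}, $B(c_i)=0$, and so $BT+\sum_iS_iq_i=1$. Therefore
\[
B\Big(T(P)+\sum_ic_iv_i\Big)=BT(P)+\sum_iS_i(q_iP)=P .\qedhere
\]
\end{proof}

The next statement corresponds to [Car17, Proposition 0.3]. Its proof uses two consequences of $D_{f'}=\partial D_f$ and $D_{fg}=fD_g+gD_f$, namely
\begin{equation}\label{var}
\frac{\delta f'}{\delta u}=0,\qquad \frac{\delta(fg)}{\delta u}=D_f^*(g)+D_g^*(f).
\end{equation}

\begin{proposition}\label{closed}
If the operator \eqref{wnl} is integrable, then it is hereditary and $D_{q_i}^*=D_{q_i}$ for all $i$. Conversely, these two properties imply that its minimal decompositions are integrable pairs.
\end{proposition}

\begin{proof}
Let $(A,B)$ be any decomposition, $F\in\K$, $P=B(F)$ and $q=q_i$. By Lemma \ref{inverse}(a), $qP$ is a total derivative, so $D_P^*(q)=-D_q^*(P)$ by \eqref{var}. Applying $X_P$ to $B^*(q)=0$ gives $X_P(B^*)(q)=-B^*D_q(P)$. Since $(\nabla_PB)^*=X_P(B^*)-B^*D_P^*$, we obtain
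\begin{equation}\label{adj}
(\nabla_{B(F)}B)^*(q)=B^*(D_q^*-D_q)B(F).
\end{equation}

If $(A,B)$ is integrable, the left-hand side vanishes for all $F$, by \eqref{nablaB} and $B^*(q)=0$. Hence $D_q^*=D_q$. Also, $L$ is hereditary by Lemma \ref{inther}.

Conversely, assume the two properties and let $(A,B)$ be minimal. By Lemma \ref{inverse}(b), \eqref{div} and \eqref{adj},
\[
B^{-1}\nabla_{B(F)}B\equiv\sum_ic_i\partial^{-1}(\nabla_{B(F)}B)^*(q_i)=0\pmod{\K[\partial]}.
\]
So $(A,B)$ is integrable by Lemma \ref{inther}.
\end{proof}

\section{Existence of Lenard--Magri sequences}

Assume the hypotheses of Theorem \ref{exist}. Write $L$ as in \eqref{wnl}, with $E\in(\V[\partial])_{\bar0}$, $p_i\in\V_{\bar1}$, $q_i\in\V_{\bar0}$, and $r$ as small as possible. Then the $p_i$ are linearly independent, and so are the $q_i$. By Proposition \ref{closed}, $L$ is hereditary, $D_{q_i}^*=D_{q_i}$, and the minimal pair $(A,B)$ is integrable. Let
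\[
\mathcal S=\{P\in\V_{\bar1}\mid\Lie_P(L)=0\}.
\]
The following lemma is the parity argument of [Car17, Lemma 5.2].

\begin{lemma}\label{step}
If $P\in\mathcal S$, there are $v_i\in\V_{\bar0}$ with $v_i'=q_iP$. If moreover $P=B(F)$ with $F\in\K$, then $A(F)\in\mathcal S$.
\end{lemma}

\begin{proof}
Put $w_i=X_P(q_i)+D_P^*(q_i)$. Since $D_{q_i}$ is self-adjoint, \eqref{var} gives $w_i=\frac{\delta}{\delta u}(q_iP)$. This function is odd, because $\frac{\delta}{\delta u}$ commutes with $\sigma$. By \eqref{div},
\[
0=\Lie_P(L)\equiv\sum_i\{P,p_i\}\partial^{-1}q_i+\sum_ip_i\partial^{-1}w_i\pmod{\K[\partial]}.
\]
So $\sum_i\{P,p_i\}\otimes q_i+\sum_ip_i\otimes w_i=0$ by \eqref{tensor}. The first sum lies in $\K\otimes\V_{\bar0}$ and the second in $\K\otimes\V_{\bar1}$, so both vanish. Thus every $w_i$ is zero. By \eqref{exact}, $q_iP=v_i'$ with $v_i\in\V$. As $q_iP$ is odd, we may replace $v_i$ by its even part.

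If $P=B(F)$, Lemma \ref{inverse}(a) gives
\begin{equation}\label{AF}
A(F)=E(P)+\sum_ip_iJ_i(F),\qquad J_i(F)'=q_iP .
\end{equation}
Hence $J_i(F)\in v_i+\CC\subset\V_{\bar0}$, and $A(F)\in\V_{\bar1}$. Finally, $L$ is recursion for $A(F)$ by \eqref{her}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $\deg B=0$, then $F_0=0$ and the zero sequence will do. Otherwise $B^{-1}$ has negative degree, so $T=0$ in Lemma \ref{inverse}(b).

We have $B(F_0)=0\in\mathcal S$. Suppose that $B(F_n)\in\mathcal S$. By Lemma \ref{step}, $A(F_n)\in\mathcal S$, and so $q_iA(F_n)=v_i'$ with $v_i\in\V$. By Lemma \ref{inverse}(b), the function $F_{n+1}=\sum_ic_iv_i$ satisfies $B(F_{n+1})=A(F_n)\in\mathcal S$. It lies in $\V$ if $\Ker_{\K}B\subset\V$. This constructs the sequence, and the $B(F_n)$ commute by Theorem \ref{main}(a).

For the last claim, let $m$ be the largest differential order of a coefficient of $A$ or $B$. If $B=\sum_kb_k\partial^k$, then $D_{B(F)}-BD_F=\sum_kF^{(k)}D_{b_k}$ has degree at most $m$, and the same holds for $A$. Suppose that $d(B(F))>m$. Then $\deg(BD_F)=d(B(F))$, so $\deg(AD_F)=d(B(F))+\deg L>m$. Hence
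\begin{equation}\label{growth}
d(A(F))=d(B(F))+\deg L .
\end{equation}
So once $d(B(F_n))$ exceeds $m$, it grows by $\deg L$ at every step.
\end{proof}

In [Car17, Theorem 5.3] the threshold $m$ is instead the largest differential order among the $p_i$, the $q_i$ and the coefficients of $E$. The conclusion is the same. Indeed, if $P=B(F)$ and $d(P)>m$, then $d(J_i(F))<d(P)$ because $J_i(F)'=q_iP$, while $d(E(P))=d(P)+\deg L$. So \eqref{AF} gives \eqref{growth} again.

\section{An Example}

We end by showing that condition (3) of Theorem \ref{main} cannot be extended to all decompositions of $L$.

\begin{example}\label{counter}
Suppose that $u'$ is invertible in $\V$. Let
\[
B=\frac1{u'}\,\partial,\qquad A=\partial^2B,\qquad L=AB^{-1}=\partial^2,
\]
and put
\[
H_0=\frac{u^2}{2},\qquad H_n=\frac12\sum_{j=1}^{2n-1}(-1)^{j-1}u^{(j)}u^{(2n-j)}\quad(n\ge1).
\]
The derivative of the sum telescopes, giving $H_n'=u'u^{(2n)}$. So $G_n=B(H_n)=u^{(2n)}$, and \eqref{LM} holds. The $G_n$ are linearly independent and pairwise commute, and $L$ is recursion for $G_0=u$.

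However, the pair $(A,B)$ is not integrable. For $F=u^3/3$ we have $B(F)=u^2$ and
\[
\nabla_{u^2}B=-\frac{2uu'}{u'^2}\,\partial-\frac{2u}{u'}\,\partial=-\frac{4u}{u'}\,\partial .
\]
Equation \eqref{nablaB} would give $-4u\,\partial=\partial R$ for some $R\in\K[\partial]$. Comparing degrees shows that $R$ is a function. Comparing coefficients then gives both $R=-4u$ and $R'=0$, which is impossible. The minimal pair $(\partial^2,1)$ is integrable, with $M=N=0$, as Theorem \ref{main} predicts.
\end{example}

\begin{thebibliography}{CDSK15}

\bibitem[BDSK09]{BDSK09} A. Barakat, A. De Sole, V. G. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Japan. J. Math. 4 (2009), 141--252.

\bibitem[Car17]{Car17} S. Carpentier, \emph{A sufficient condition for a rational differential operator to generate an integrable system}, Japan. J. Math. 12 (2017), 33--89; arXiv:1605.03472.

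\bibitem[CDSK12]{CDSK12} S. Carpentier, A. De Sole, V. G. Kac, \emph{Some algebraic properties of differential operators}, J. Math. Phys. 53 (2012); arXiv:1201.1992.

\bibitem[CDSK15]{CDSK15} S. Carpentier, A. De Sole, V. G. Kac, \emph{Singular degree of a rational matrix pseudodifferential operator}, Int. Math. Res. Not. (2015); arXiv:1308.2647.

\bibitem[CMW19]{CMW19} S. Carpentier, A. V. Mikhailov, J. P. Wang, \emph{Rational recursion operators for integrable differential-difference equations}, Comm. Math. Phys. 370 (2019); arXiv:1805.09589.

\bibitem[CMW20]{CMW20} S. Carpentier, A. V. Mikhailov, J. P. Wang, \emph{PreHamiltonian and Hamiltonian operators for differential-difference equations}, Nonlinearity 33 (2020); arXiv:1808.02957.

\bibitem[Dor93]{Dor93} I. Dorfman, \emph{Dirac Structures and Integrability of Nonlinear Evolution Equations}, Wiley, 1993.

\bibitem[Fuc79]{Fuc79} B. Fuchssteiner, \emph{Application of hereditary symmetries to nonlinear evolution equations}, Nonlinear Anal. 3 (1979), 849--862.

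\bibitem[KvdL09]{KvdL09} A. V. Kiselev, J. W. van de Leur, \emph{Involutive distributions of operator-valued evolutionary vector fields and their affine geometry. II}, arXiv:0904.1555.

\bibitem[Mag78]{Mag78} F. Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. 19 (1978), 1156--1162.

\bibitem[Ser05]{Ser05} A. Sergyeyev, \emph{Why nonlocal recursion operators produce local symmetries: new results and applications}, J. Phys. A 38 (2005), 3397--3407.

\bibitem[ZS01]{ZS01} A. V. Zhiber, V. V. Sokolov, \emph{Exactly integrable hyperbolic equations of Liouville type}, Russian Math. Surveys 56 (2001), 61--101.

\end{thebibliography}

\end{document}
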